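\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A Roth-type theorem in the squares]{A direct approach to a Roth-type theorem in the squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Browning and Prendiville proved that a dense set of integers contains non-trivial solutions to every diagonal quadratic equation in five or more variables whose coefficients sum to zero. We give a short proof from first principles, using no dense model, no theorem on linear equations and no major arc asymptotic. The proof also improves their triple logarithmic density bound to $(\log\log X)^{-1/3}$.
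\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $c_1,\dots,c_s$ be non-zero integers with sum zero. By a theorem of Roth \cite{roth}, for $s\geq3$ the equation
\begin{equation}\label{linear}
c_1y_1+\dots+c_sy_s=0
\end{equation}
has non-constant solutions in every dense set of integers. We are concerned with its quadratic counterpart
\begin{equation}\label{quadratic}
c_1x_1^2+\dots+c_sx_s^2=0.
\end{equation}
Following Browning and Prendiville \cite{BP}, fix a union $K\subset\Q^s$ of subspaces and call a solution of \eqref{quadratic} \emph{$K$-trivial} if $(x_1^2,\dots,x_s^2)\in K$. Write $[X]=\{1,\dots,X\}$.

\begin{theorem}\label{main}
Let $s\geq5$ and let $c_1,\dots,c_s$ be non-zero integers with sum zero. Let $K$ be a union of at most $k$ proper subspaces of the hyperplane \eqref{linear}, each containing $(1,\dots,1)$. If $X\geq3$ and every solution of \eqref{quadratic} in $A\subset[X]$ is $K$-trivial, then
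\[
|A|\ll_{\vc,k}\frac{X}{(\log\log X)^{1/3}}.
\]
\end{theorem}

This implies the main theorem of \cite{BP}, which under the same hypotheses gives $|A|\ll_{\vc,k,\eps}X(\log\log\log X)^{-(s/2-1-\eps)}$. Taking the subspaces $y_i=y_j$ of \eqref{linear}, and passing to a largest colour class, we obtain the following.

\begin{corollary}
With $\vc$ as above, there is a constant $C_\vc$ such that if $X\geq\exp\exp(C_\vc r^3)$, then every $r$-colouring of $[X]$ admits a monochromatic solution of \eqref{quadratic} in distinct integers.
\end{corollary}

Before \cite{BP}, Smith \cite{smith}, Keil \cite{keil} and Henriot \cite{henriot} had studied \eqref{quadratic} by adjoining a linear equation, which requires $s\geq7$ and a sign condition. Browning and Prendiville removed these restrictions using Green's transference principle \cite{green}. Alongside a circle method analysis of a weighted set of squares, their proof quotes four results: Bloom's counting theorem for \eqref{linear} \cite{bloom}, a dense model lemma \cite{four}, the last part of Bourgain's restriction argument \cite{bourgain89}, and Pila's bound for integer points on varieties \cite{pila}.

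Their scheme has since been extended widely, for example in \cite{chow,CLP,CC}. Replacing Bloom's theorem in it by that of Ko\'sciuszko \cite{kos} gives the density bound $\exp(-c(\log\log\log X)^{1/7})$, and we are not aware of an earlier bound of the strength of Theorem \ref{main}. Chow, Prendiville and Vazquez \cite{CPV} have recently replaced transference by arithmetic regularity in a related problem, without an explicit density bound.

Our proof uses only basic Fourier analysis and the divisor bound $d(n)\ll_\eps n^\eps$. There are two main simplifications.
\begin{itemize}
\item We run a crude density increment on the sparse set itself (\S\ref{s:increment}). This replaces both the dense model lemma and Bloom's theorem, and it is what saves a logarithm.
\item When squaring the exponential sum over $y$, we fix $y+y'$ rather than $y-y'$. A count of fractions then gives one bound valid at all frequencies (\S\ref{s:sums}). This replaces the major arc asymptotic, the Gauss sums and the minor arc estimate.
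\end{itemize}
In addition, a short progression removes the weights and smooth numbers from the $W$-trick, and H\"older's inequality replaces Pila's theorem.

Several ingredients are due to others, although we prove all that we use. The framework of a $W$-tricked majorant with Fourier decay and a restriction estimate comes from \cite{green,BP}. High prime powers in the $W$-trick appear in \cite{CC}, and short intervals in \cite{salmensuu}. Section \ref{s:increment} adapts Bourgain's Bohr set method \cite{bourgain99}; density increments have been combined with restriction or transference in other ways in \cite{keil,henriot,naslund}. Section \ref{s:restriction} is a condensed form of Bourgain's argument in \cite{bourgain89}. The three-variable estimate in \S\ref{s:trivial} was used by Prendiville \cite{sidon} for Sidon sets.

\section{The structure of the argument}\label{s:structure}

Fix $\vc$ and $k$ as in Theorem \ref{main}. Implied constants may depend on these, and on $\eps$ where it appears. We write $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ for the distance from $\alpha$ to $\Z$.

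We work in $G=\Z/N\Z$, with dual group $\widehat G=N^{-1}\Z/\Z$. With $\E$ denoting the average over $G$, put
\[
\hat f(\theta)=\E_nf(n)e(n\theta),\qquad f*g(n)=\E_mf(m)g(n-m),\qquad\|f\|_1=\E|f|.
\]
For non-empty $U\subset G$ let $\mu_U=(N/|U|)1_U$. Solutions of \eqref{linear} in $G$ are counted by
\[
\Lambda(f)=N^{1-s}\sum_{\substack{\vn\in G^s\\ \vc\cdot\vn=0}}f(n_1)\cdots f(n_s).
\]

\begin{definition}[Majorant]
A \emph{majorant} is a function $\nu:G\to[0,\infty)$ with $\E\nu=1$. It has \emph{Fourier decay of level $\gamma$} if $|\hat\nu(\theta)|\leq\gamma$ for all $\theta\neq0$. It has \emph{restriction constant $L$} if, whenever $0\leq\phi\leq\nu$ and $\eta>0$,
\[
\#\{\theta\in\widehat G:|\hat\phi(\theta)|\geq\eta\}\leq L\eta^{-9/2}.
\]
\end{definition}

\begin{proposition}[Relative Roth theorem]\label{relative}
For each $L\geq1$ there exists $C=C(\vc,L)$ with the following property. Let $N$ be coprime to $c_1\cdots c_s$ and let $0<\delta\leq1$. Let $\nu$ be a majorant with restriction constant $L$ and Fourier decay of level $\exp(-C\delta^{-3})$. If $0\leq f\leq\nu$ and $\E f\geq\delta$, then
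\[
\Lambda(f)\geq\exp(-C\delta^{-3}).
\]
\end{proposition}

We prove this in \S\ref{s:increment}. In \S\ref{s:W} we build $\nu$ and $f$ from the squares. We verify Fourier decay in \S\ref{s:sums} and the restriction estimate in \S\ref{s:restriction}. The trivial solutions are counted in \S\ref{s:trivial}, and \S\ref{s:proof} concludes.

The following form of the Hal\'asz--Montgomery inequality \cite{montgomery} is used twice. It takes the place of Parseval's identity for unbounded functions.

\begin{lemma}\label{halasz}
Let $\nu$ be a majorant, let $0\leq\phi\leq\nu$ and let $\Gamma\subset\widehat G$. Then
\[
\sum_{\theta\in\Gamma}|\hat\phi(\theta)|^2\leq\lambda\,\E\phi,
\]
where $\lambda$ is the operator norm of the matrix $(\hat\nu(\theta-\theta'))_{\theta,\theta'\in\Gamma}$.
\end{lemma}

\begin{proof}
Let $S$ be the sum, and put $\psi(n)=\sum_{\theta\in\Gamma}\overline{\hat\phi(\theta)}e(n\theta)$. By Cauchy--Schwarz,
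$S^2=(\E\phi\psi)^2\leq(\E\phi)(\E\nu|\psi|^2)\leq(\E\phi)\lambda S$.
\end{proof}

\section{The density increment}\label{s:increment}

Here we prove Proposition \ref{relative}. We find a scale at which the density of $f$ can no longer be increased appreciably. At that scale $f$ behaves like a constant, and solutions can be counted directly.

Let $C_0=C_0(\vc,L)$ be sufficiently large, and set
\[
\kappa=\delta/C_0,\qquad J=\lfloor\kappa^{-4/3}\rfloor,\qquad\beta=\exp(-\kappa^{-3}),\qquad\gamma=\beta^{100s}.
\]
We take $C=100sC_0^3$, so that $\nu$ has Fourier decay of level $\gamma$ and our goal is $\Lambda(f)\geq\gamma$. In this section implied constants may depend on $L$, but not on $C_0$.

For $\Gamma\subset\widehat G$ define the Bohr set
\[
B(\Gamma,r)=\{n\in G:\|n\theta\|\leq r\text{ for all }\theta\in\Gamma\}.
\]
If $0<r\leq1$, it has at least $r^{|\Gamma|}N$ elements. Indeed, by averaging, some cube of side $r$ in the torus contains $(n\theta)_{\theta\in\Gamma}$ for this many $n$, and we may take differences. We say that $B(\Gamma,\kappa^{6j})$ has \emph{level $j$} if $|\Gamma|\leq j$. A Bohr set of level $j\leq J$ has at least $\kappa^{6J^2}N\geq\beta N$ elements.

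Write $V\prec U$ if $|U+V|\leq(1+\kappa)|U|$. Call a non-empty set $U\subset G$ \emph{$j$-stable} if $B\prec U$ for some Bohr set $B$ of level $j$. This property is preserved by translation, by dilation by a unit of $\Z/N\Z$, and by increasing $j$. The set $G$ is $0$-stable.

\begin{lemma}[Regularisation]\label{regular}
Let $B$ be a Bohr set of level $j<J$ and let $\theta\in\widehat G$. There are a symmetric set $V$ and a Bohr set $B'\subset V$ of level $j+1$ such that $B'\prec V$, $\hat\mu_V(\theta)=1+O(\kappa)$, and $aV\subset B$ for all integers $|a|\leq1/\kappa$.
\end{lemma}

\begin{proof}
Let $B=B(\Gamma,\kappa^{6j})$. Put $V_t=B(\Gamma\cup\{\theta\},t\kappa^{6j+6})$ and $B'=V_1$, so that $V_t+B'\subset V_{t+1}$. Since $(1+\kappa)^{\lfloor\kappa^{-5}\rfloor}\beta>1$, some positive integer $t\leq\kappa^{-5}$ has $|V_{t+1}|\leq(1+\kappa)|V_t|$. Take $V=V_t$, whose radius is at most $\kappa^{6j+1}$.
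\end{proof}

\begin{lemma}\label{bounded}
The average of $\nu$ on any $J$-stable set $U$ is at most $4$.
\end{lemma}

\begin{proof}
Let $B\prec U$ have level $J$, and put $U'=U+B$. Then $1_U\leq1_{U'}*\mu_B$. Separating the zero frequency, and applying Cauchy--Schwarz and Parseval to the others, we find
\[
\E\,\nu1_U\leq\frac{|U'|}N+\gamma\Bigl(\frac{|U'|}{|B|}\Bigr)^{1/2}\leq\Bigl(1+\frac\gamma\beta\Bigr)\frac{|U'|}N\leq\frac{4|U|}N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{relative}]
\emph{Step 1: choosing the scale.} Let $\alpha_j$ be the largest average of $f$ on a $j$-stable set. Then $\delta\leq\alpha_0\leq\dots\leq\alpha_J\leq4$. Since $(1+\kappa)^{\lfloor J/3\rfloor}\delta>4$, some $j\leq J-3$ has $\alpha_{j+3}\leq(1+\kappa)\alpha_j$. Put $g=f/\alpha_{j+3}$. Then $g\leq f/\delta$, and
\begin{equation}\label{flat}
\text{$g$ has average at most $1$ on every $(j+3)$-stable set.}
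\end{equation}
Moreover, $g$ has average at least $1-\kappa$ on some set $U_0$ with $B_0\prec U_0$, where $B_0$ is a Bohr set of level $j$.

\emph{Step 2: localising.} Apply Lemma \ref{regular} to $B_0$, obtaining $U\supset B_1$, and then to $B_1$, obtaining $V\supset B_2$ (with $\theta=0$ both times). The sets $U$ and $V$ are $(j+2)$-stable and have density at least $\beta$. Also $V\subset U$ and $V\prec U$. Put
\[
U_1=U_2=U,\qquad U_3=\dots=U_s=V,\qquad a_i=c_1\cdots c_s/c_i.
\]
Each $a_i$ is a unit modulo $N$, and $a_iU_i\subset B_0$. Let $\rho_i(x)$ be the average of $g$ on $x+a_iU_i$. Then $\rho_i\leq1$ by \eqref{flat}, while
\[
\sum_{x\in U_0+B_0}\rho_i(x)\geq\sum_{x\in U_0}g(x)\geq(1-2\kappa)|U_0+B_0|.
\]
We may therefore fix $x$ with $\sum_i(1-\rho_i(x))\leq2s\kappa$. The functions
\[
\phi_i(n)=g(x+a_in)\mu_{U_i}(n)
\]
then satisfy $1-2s\kappa\leq\E\phi_i\leq1$. If $n_1+\dots+n_s=0$, the elements $x+a_in_i$ solve \eqref{linear}. Hence
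\begin{equation}\label{local}
\Lambda(f)\geq(\delta\beta)^s\,\phi_1*\dots*\phi_s(0)=(\delta\beta)^s\sum_\theta\hat\phi_1(\theta)\cdots\hat\phi_s(\theta).
\end{equation}
It suffices to show that the last sum is at least $1/2$.

\emph{Step 3: the main term.} Suppose that $V'\prec U_i$ is $(j+3)$-stable and contains $0$. By \eqref{flat}, the function $\phi_i*\mu_{V'}$ is at most $(N/|U_i|)1_{U_i+V'}$. So are $\mu_{U_i}*\mu_{V'}$ and $\mu_{U_i}$. All four functions have mean $1+O(\kappa)$, whence
\begin{equation}\label{smooth}
\|\phi_i*\mu_{V'}-\mu_{U_i}\|_1\ll\kappa,\qquad\|\mu_{U_i}*\mu_{V'}-\mu_{U_i}\|_1\ll\kappa.
\end{equation}

Given $\theta$, Lemma \ref{regular} applied to $B_2$ supplies such a set $V'\prec V$ with $\hat\mu_{V'}(\theta)=1+O(\kappa)$. Taking Fourier transforms in \eqref{smooth} gives
\begin{equation}\label{uniform}
\hat\phi_i(\theta)=\hat\mu_V(\theta)+O(\kappa)\qquad(3\leq i\leq s,\ \theta\in\widehat G).
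\end{equation}

Next take $V'=V$ and $i=1,2$, and write $u=|U|/N$. Let $\psi_1=\phi_1*\mu_V$, and let $\psi_2$ be the convolution of $\phi_2$ with $s-3$ copies of $\mu_V$. Both functions are bounded by $1/u$, and by \eqref{smooth} both are within $O(\kappa)$ of $\mu_U$ in $L^1$. As $U$ is symmetric,
\begin{equation}\label{mainterm}
\sum_\theta\hat\phi_1(\theta)\hat\phi_2(\theta)\hat\mu_V(\theta)^{s-2}=\E_n\psi_1(n)\psi_2(-n)=\frac{1+O(\kappa)}u.
\end{equation}

\emph{Step 4: the error term.} It remains to compare the sums in \eqref{local} and \eqref{mainterm}. The function $\nu_i(n)=\nu(x+a_in)$ is a majorant with the same decay and restriction constant as $\nu$. We have $\beta^2\phi_i\leq\nu_i$ for all $i$, and $\delta u\phi_i\leq\nu_i$ for $i=1,2$. Put
\[
T=\max\{|\hat\phi_1|,\dots,|\hat\phi_s|,|\hat\mu_V|\}\leq1,\qquad\Gamma=\{\theta:T(\theta)\geq\beta^{20}\}.
\]
The restriction estimate for the $\phi_i$, and Parseval for $\mu_V$, show that $T(\theta)\geq\eta$ for only $O(\beta^{-9}\eta^{-9/2})$ frequencies. Thus $|\Gamma|\ll\beta^{-99}$. Since $s\geq5$, dyadic summation also gives
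\[
\sum_{\theta\notin\Gamma}T(\theta)^s\ll\beta^{-9}(\beta^{20})^{1/2}=\beta.
\]
On $\Gamma$ we apply Lemma \ref{halasz} to $\delta u\phi_i\leq\nu_i$, noting that $\lambda\leq1+\gamma|\Gamma|\ll1$. This yields
\[
\sum_{\theta\in\Gamma}|\hat\phi_i(\theta)|^2\ll\frac1{\delta u}\qquad(i=1,2).
\]
By \eqref{uniform} and Cauchy--Schwarz, the two sums therefore differ by $O(\kappa/(\delta u)+\beta)$. So the sum in \eqref{local} equals $(1+O(1/C_0))/u$, which is at least $1/2$. We conclude that $\Lambda(f)\geq\frac12(\delta\beta)^s\geq\gamma$.
\end{proof}

\section{The $W$-trick}\label{s:W}

From now on $X$ is large, and $o(1)$ tends to zero as $X\to\infty$, uniformly in $A$ and $K$. Put
\[
w=\lfloor(\log X)^{1/4}\rfloor,\qquad D=(w!)^w=X^{o(1)}.
\]
Fix an integer $M\equiv1\pmod D$ with $X/(2D^2)\leq M\leq X/D^2$, and let $M_0=\lfloor M/(2\sum_i|c_i|)\rfloor$.

\begin{lemma}\label{progression}
Let $A\subset[X]$ have size $\delta X$, where $\delta\geq w^{-1/2}$. There is an integer $z\in(X/w,X]$ such that $p^w\nmid2z$ for every prime $p$, and such that
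\[
Y=\{y\in[M_0]:z+Dy\in A\}
\]
has at least $\delta M_0/2$ elements.
\end{lemma}

\begin{proof}
The sum of $|Y|$ over all $z\in[X]$ is at least $M_0(|A|-DM_0)\geq M_0X(\delta-1/D)$. The number of excluded $z$ is at most $X/w+2X\sum_pp^{-w}\ll X/w$, and each contributes at most $M_0$. Now average over the remaining $z$.
\end{proof}

Fix such a $z$, let $h=(2z,D)$, and define
\[
b=2z/h,\qquad W=D/h,\qquad N=bM,\qquad P(y)=Wy^2+by.
\]
Then
\begin{equation}\label{square}
(z+Dy)^2=z^2+hDP(y).
\end{equation}
We have $(b,W)=1$, and every prime $p\leq w$ divides $W$, because $p^w\mid D$ and $p^w\nmid2z$. Hence $N$ has no prime factor up to $w$. In particular it is odd and coprime to $c_1\cdots c_s$. Since $b/(WM)=2z/(DM)\geq D/w$ and $b\leq2X$, we also have
\begin{equation}\label{sizes}
w^2WM\leq b\leq M^{1+o(1)}.
\end{equation}
Thus $M^2\leq N\leq M^{2+o(1)}$, and $0<P(y)<2by\leq2N$ for $y\in[M]$.

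Define functions on $G=\Z/N\Z$ by
\[
\nu(n)=b\,\#\{y\in[M]:P(y)\equiv n\},\qquad f(n)=b\,\#\{y\in Y:P(y)\equiv n\}.
\]
Then $\nu$ is a majorant, $0\leq f\leq\nu$ and $\E f=|Y|/M\gg\delta$.

\section{Exponential sum estimates}\label{s:sums}

We have $\hat\nu(\theta)=M^{-1}\sum_{y\in[M]}e(\theta P(y))$. The estimates of this section rest on the factorisation
\begin{equation}\label{factor}
P(y)-P(y')=(y-y')m,\qquad m=b+W(y+y').
\end{equation}
The factor $m$ is coprime to $W$, and lies in $\mathcal M=\{b+Wv:v\in[2M]\}\subset(b,2b]$.

\begin{lemma}[Weyl bound]\label{weyl}
For each real $\theta$ there are integers $a$ and $q\geq1$ with $(q,W)=1$ such that
\[
|\hat\nu(\theta)|^2\ll\frac1{q(1+N|2\theta-a/q|)}+M^{-1/5}.
\]
\end{lemma}

\begin{proof}
Expand the square, fix $v=y+y'$, and sum over $y$. As $y-y'=2y-v$, this is a geometric series of at most $M$ terms, and so
\[
|\hat\nu(\theta)|^2\ll\frac1M\sum_{m\in\mathcal M}\frac1{1+M\|2m\theta\|}.
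\]
To each $m$ attach a point of $m^{-1}\Z$ nearest to $2\theta$, and write it in lowest terms as $a/q$. Then $q\mid m$, so $q\leq2b$ and $(q,W)=1$. Also $M\|2m\theta\|\geq N|2\theta-a/q|$. A given fraction is attached to at most $1+2M/q$ values of $m$, since $q\mid b+Wv$ determines $v$ modulo $q$.

The $m$ with $|2\theta-a/q|>M^{-3/2}$ contribute $O(M^{-1/2})$ in total. The remaining fractions lie in an interval of length $2M^{-3/2}$, and distinct fractions differ by at least $1/(qq')$. So there are at most $1+8b^2M^{-3/2}\leq M^{1/2+o(1)}$ of them, and at most one has $q<M^{3/4}/2$. This one, if it exists, contributes an amount within the stated bound; otherwise take $a/q=0/1$ in the statement. Each of the others is attached to $O(M^{1/4})$ values of $m$, so together they contribute at most $M^{-1/4+o(1)}$.
\end{proof}

\begin{lemma}[Fourier decay]\label{decay}
For non-zero $\theta\in\widehat G$ we have $\hat\nu(\theta)\ll w^{-1/2}$.
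\end{lemma}

\begin{proof}
In Lemma \ref{weyl} either $q=1$ or $q>w$, so we are done unless $\|2\theta\|\leq w/N$. In that case, since $W$ is even, \eqref{sizes} gives $\|\theta Wy^2\|\leq WM^2w/N\leq1/w$ for $y\in[M]$. Hence
\[
\hat\nu(\theta)=\frac1M\sum_{y\in[M]}e(b\theta y)+O(1/w).
\]
As $b\theta\in M^{-1}\Z$, this sum vanishes unless $b\theta\in\Z$. But $b$ is odd and $\theta\neq0$, so $b\theta\in\Z$ would force $\|2\theta\|\geq1/b>w/N$.
\end{proof}

\begin{lemma}[Fourth moment]\label{fourth}
The number $\mathcal E$ of $\vy\in[M]^4$ with
\[
P(y_1)-P(y_2)\equiv P(y_3)-P(y_4)\pmod N
\]
is at most $M^{2+o(1)}$.
\end{lemma}

\begin{proof}
By \eqref{factor}, an integer $t\neq0$ has at most $d(|t|)$ representations as $P(y)-P(y')$, and none unless $|t|<2N$. So each class modulo $N$ has at most $M^{o(1)}$ representations with $y\neq y'$. There are $M^2$ pairs $(y,y')$ in all, of which $M$ have $y=y'$. Summing the squares of the numbers of representations gives the result.
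\end{proof}

\section{The restriction estimate}\label{s:restriction}

\begin{proposition}[Restriction bound]\label{restriction}
The majorant $\nu$ has restriction constant $O(1)$.
\end{proposition}

\begin{proof}
Let $0\leq\phi\leq\nu$, let $\Gamma=\{\theta:|\hat\phi(\theta)|\geq\eta\}$, and put $R=|\Gamma|$. We may assume that $\eta\leq1$, since otherwise $R=0$. By Lemma \ref{fourth},
\[
\eta^4R\leq\E(\phi*\phi)^2\leq\E(\nu*\nu)^2=NM^{-4}\mathcal E\leq M^{o(1)}.
\]
This gives $R\ll\eta^{-9/2}$ when $\eta\leq M^{-1/100}$.

Suppose then that $\eta>M^{-1/100}$. Put $Q=\lceil C_1\eta^{-4}\rceil$ for a large constant $C_1$, so that $Q\leq M^{1/10}$. By Lemma \ref{halasz}, bounding the operator norm by the Hilbert--Schmidt norm,
\begin{equation}\label{pairs}
\eta^4R^2\leq\sum_{\theta,\theta'\in\Gamma}|\hat\nu(\theta-\theta')|^2.
\end{equation}

For $1\leq q\leq N/2$, the Fourier series of the tent function gives
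\[
\Delta_q(\alpha):=\frac1q\max\Bigl\{0,1-\frac Nq\|q\alpha\|\Bigr\}=\sum_{n\in q\Z}\omega(n)e(n\alpha),\qquad
\omega(n)=\frac1N\Bigl(\frac{\sin(\pi n/N)}{\pi n/N}\Bigr)^2,
\]
where $\omega(0)=1/N$. Lemma \ref{weyl} implies that
\begin{equation}\label{tents}
|\hat\nu(\theta)|^2\ll\frac1Q+\sum_{|\ell|\leq Q}\frac1{1+|\ell|}\sum_{q\leq Q}\Delta_q(2\theta-\ell/N).
\end{equation}
Indeed, the first term suffices unless $q\leq Q$ and $N|2\theta-a/q|\leq Q$. In that case the integer $\ell$ nearest to $N(2\theta-a/q)$ has $\Delta_q(2\theta-\ell/N)\geq1/(2q)$.

Insert \eqref{tents} into \eqref{pairs} and expand each $\Delta_q$ in its Fourier series. If $C_1$ is large enough, the term $1/Q$ is absorbed by the left-hand side, and we obtain
\begin{equation}\label{divisors}
\eta^4R^2\ll(\log Q)\sum_{n\in\Z}\omega(n)\tau(n)|F(n)|^2,
\end{equation}
where $F(n)=\sum_{\theta\in\Gamma}e(2n\theta)$ and $\tau(n)=\#\{q\in[Q]:q\mid n\}$. Since $N$ is odd,
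\[
\sum_n\omega(n)|F(n)|^2=\sum_{\theta,\theta'\in\Gamma}\Delta_1(2\theta-2\theta')=R.
\]
Since $\sum_{n\in l\Z}\omega(n)=\Delta_l(0)=1/l$ for $l\leq Q^{10}\leq N/2$, the divisor bound gives
\[
\sum_n\omega(n)\tau(n)^{10}=\sum_{q_1,\dots,q_{10}\leq Q}\frac1{\operatorname{lcm}(q_1,\dots,q_{10})}\leq\sum_{l\leq Q^{10}}\frac{d(l)^{10}}l\ll Q^\eps.
\]
By H\"older's inequality and $|F|\leq R$, the sum in \eqref{divisors} is therefore $\ll(Q^\eps R^2)^{1/10}R^{9/10}$. Taking $\eps$ small yields $R^{9/10}\ll\eta^{-4}Q^{1/80}\ll\eta^{-81/20}$, and so $R\ll\eta^{-9/2}$.
\end{proof}

\section{The $K$-trivial count}\label{s:trivial}

\begin{lemma}\label{trivial}
The number of $\vy\in[M]^s$ with $(P(y_1),\dots,P(y_s))\in K$ is $\ll M^{s-5/2+o(1)}$.
\end{lemma}

\begin{proof}
Write $n_i=P(y_i)$, which determines $y_i$, and let $H(\alpha)=\sum_{y\in[M]}e(\alpha P(y))$. Let $t$ be an integer and let $t_1,t_2,t_3$ be non-zero integers. By orthogonality, H\"older's inequality and Lemma \ref{fourth}, the number of solutions of $t_1n_1+t_2n_2+t_3n_3=t$ is at most
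\begin{equation}\label{three}
\int_0^1|H(t_1\alpha)H(t_2\alpha)H(t_3\alpha)|\,\mathrm d\alpha\leq\Bigl(\int_0^1|H(\alpha)|^4\,\mathrm d\alpha\Bigr)^{3/4}\leq\mathcal E^{3/4}\leq M^{3/2+o(1)}.
\end{equation}
This bound is uniform in $t$ and the $t_i$.

On each subspace in $K$ we have $\vc\cdot\vn=\vc'\cdot\vn=0$ for some $\vc'\in\Z^s$ not proportional to $\vc$. Replacing $\vc'$ by $c_1\vc'-c_1'\vc$, we may assume that $c_1'=0$.

If $\vc'$ has at least three non-zero entries, then by \eqref{three} the equation $\vc'\cdot\vn=0$ leaves at most $M^{s-4}M^{3/2+o(1)}$ choices for $n_2,\dots,n_s$. These determine $n_1$. Otherwise, as $s\geq5$, we can choose three indices at which $\vc'$ vanishes. The equation $\vc'\cdot\vn=0$ leaves at most $M^{s-4}$ choices for the other $s-3$ variables. We then apply \eqref{three} to $\vc\cdot\vn=0$ to count the chosen three.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

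We may assume that $X$ is large. Write $|A|=\delta X$, and suppose for a contradiction that $\delta\geq C_2(\log\log X)^{-1/3}$, where $C_2=C_2(\vc)$ is sufficiently large. Lemma \ref{progression} applies, so we have $\nu$ and $f$ as in \S\ref{s:W}.

The majorant $\nu$ has restriction constant $O(1)$ by Proposition \ref{restriction}, and Fourier decay of level $O((\log X)^{-1/8})$ by Lemma \ref{decay}. Since $\E f\gg\delta$, our choice of $C_2$ ensures that $\exp(-C(\E f)^{-3})\geq(\log X)^{-1/10}$, where $C$ is the constant of Proposition \ref{relative}. That proposition therefore applies, and gives
\[
\Lambda(f)\geq(\log X)^{-1/10}.
\]

On the other hand, $\Lambda(f)$ is $NM^{-s}$ times the number of $\vy\in Y^s$ with $\sum_ic_iP(y_i)\equiv0\pmod N$. This congruence is an equality, because $|\sum_ic_iP(y_i)|<2bM_0\sum_i|c_i|\leq N$. By \eqref{square}, the elements $x_i=z+Dy_i$ of $A$ then solve \eqref{quadratic}, so $(x_1^2,\dots,x_s^2)\in K$. Each subspace in $K$ contains $(1,\dots,1)$, so \eqref{square} also gives $(P(y_1),\dots,P(y_s))\in K$. Lemma \ref{trivial} now shows that
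\[
\Lambda(f)\ll NM^{-5/2+o(1)}\leq X^{-1/2+o(1)}.
\]
For large $X$ the two bounds are incompatible, and the theorem follows. \qed

\end{document}
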